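# A Geometric Approach to Quadratic-Gaussian Strategic Communication

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper gives a short proof of the theorem of Akyol, Langbort and Başar that the quadratic-Gaussian communication game with a committed transmitter has an essentially unique, linear solution. Whatever the transmitter does, the receiver's estimate lies on a fixed sphere in the space of square-integrable random variables. The solution is the point of that sphere nearest to the transmitter's target. One expansion of a square then gives optimality among all randomized encoders, uniqueness, the coefficients and the transmitter's cost. The same expansion reduces the compression and noisy channel versions of the game to their classical counterparts.

## I. Introduction

Communication between agents with different objectives has been studied in economics both without commitment [2] and with it [3], [4]. Akyol, Langbort and Başar [1] examined the committed model from the side of information theory. In their quadratic-Gaussian (Q-G) game, the receiver estimates a source $X$, while the transmitter wants the estimate to be close to $X+\theta$. Their main result [1, Theorem 4] is that a particular linear pair of strategies is the essentially unique solution. Their Q-G compression and channel results are built on it.

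Existing arguments for results of this kind use maximal correlation, matrix optimization or a dual certificate (see Section II-B). This paper shows that two textbook facts suffice: the orthogonality principle, and the independence of uncorrelated jointly Gaussian variables.

The contributions are the following:

- We prove [1, Theorem 4] from one identity, which expresses the transmitter's cost as a constant plus a multiple of a squared distance.
- We cover the parameter values at which the published formulas read $0/0$, and make precise which relabelings of messages essential uniqueness must allow.
- We deduce the Q-G compression and noisy channel equilibria from the same identity.

## II. Preliminaries

### A. Notation

For square-integrable random variables, $\langle \xi,\zeta\rangle=\mathbb E\{\xi\zeta\}$ and $\|\xi\|^2=\mathbb E\{\xi^2\}$. For blocks, $\|\xi^n\|^2=\frac1n\sum_{t=1}^n\mathbb E\{\xi_t^2\}$. Equalities between random variables hold almost surely. Rates are in bits. Theorem and equation numbers in [1] refer to its arXiv version.

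### B. Overview of Earlier Approaches

*1) Maximal Correlation:* The proof in [1] reduces the problem to Gaussian encoders by means of the functional representation lemma, Fatou's lemma and the maximal correlation theorem for Gaussian pairs. It then maximizes a rational function of two parameters.

*2) Covariance Optimization:* Tamura [5] treats a vector version of the problem. He bounds the covariance matrix of the posterior means, solves the resulting semidefinite program by diagonalization, and shows that a linear encoder attains the bound. Related covariance formulations appear in [6] and, with rate constraints, in [7].

*3) Duality:* The shortest earlier argument known to us is that of Dworczak and Kolotilin [8, Proposition 2 of the 2019 version]. It is stated for compact state spaces, but its sufficiency part adapts to the present game as follows. One uses orthogonality to rewrite the objective as a product of two posterior means, and finds a linear signal that places these means on a suitable line. One then majorizes the product by a convex quadratic and applies Jensen's inequality. Uniqueness requires the equality cases of these two bounds. Dual certificates for linear-quadratic games, with uniqueness criteria, are developed in [9], [10].

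The proof below is less general than these methods, but it needs no second posterior mean, no matrix, and no majorant or multiplier. The linear signal comes out of the computation and need not be found beforehand.

*4) The Sphere of Conditional Means:* By Thales' theorem, all orthogonal projections of a vector lie on the sphere that has this vector as a diameter. Arieli, Babichenko, Sandomirskiy and Tamuz [11], Cichomski [12] and Kravchenko [13] used this fact to bound the disagreement between two observers of a binary state. In the form "$2P-I$ is an isometry for every orthogonal projection $P$", it also underlies a familiar proof of Buzano's inequality [14]. The sphere is therefore not new. Our contribution is the observation that it settles the game in [1], uniqueness included.

### C. Setting-1: Noiseless Equilibrium

The source and the private information are distributed as

$$(X,\theta)\sim\mathcal N\left(0,\ \sigma_X^2\begin{bmatrix}1&\rho\\ \rho&r\end{bmatrix}\right),\qquad \sigma_X>0,\quad r>\rho^2 .$$

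An encoder $g$ is an arbitrary conditional distribution of a real message $Y$ given $(X,\theta)$, and we write $Y=g(X,\theta)$. A decoder is a Borel function $h$ for which $\hat X=h(Y)$ is square integrable. The costs of the transmitter and the receiver are

$$D_E=\|X+\theta-\hat X\|^2,\qquad D_D=\|X-\hat X\|^2 .$$

The transmitter commits to $g$, and the receiver then minimizes $D_D$. The receiver's unique best response is $\hat X=\mathbb E\{X|Y\}$, which satisfies the orthogonality principle

$$\langle \hat X,\,X-\hat X\rangle=0. \tag{1}$$

**Problem 1.** *Find the pairs $(g,h)$ in which $h$ is the best response to $g$, and $g$ minimizes $D_E$ when every encoder is answered by its own best response.*

Since messages can be renamed freely, we identify each message with the estimate it induces. Thus a solution $(g^*,h^*)$ is *essentially unique* if every solution $(g,h)$ satisfies $h(g(X,\theta))=h^*(g^*(X,\theta))$. Remark 3 relates this to the wording of [1].

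### D. Setting-2: Compression and Noisy Channel

This subsection is needed only for Sections III-B and III-C. The transmitter now observes $n$ independent copies $(X^n,\theta^n)$, the receiver responds with $\hat X^n=\mathbb E\{X^n|Y\}$, and costs are averaged over the block.

In compression at rate $R$, the message $Y$ takes at most $2^{nR}$ values. Over the noisy channel, $Y=U^n+N^n$. The input satisfies $\|U^n\|^2\le P_T$, and the noise is i.i.d. $\mathcal N(0,\sigma_N^2)$ and independent of $(X^n,\theta^n,U^n)$.

We use three classical, non-strategic facts [15, Chapters 9 and 10], in which $Z^n$ is i.i.d. $\mathcal N(0,\sigma_Z^2)$.

- **(F1)** If $I(Z^n;Y)\le nR$, then $\|Z^n-\mathbb E\{Z^n|Y\}\|^2\ge\sigma_Z^2\,2^{-2R}$.
- **(F2)** As $n\to\infty$, this bound is approached by functions $Y$ of $Z^n$ that take at most $2^{nR}$ values.
- **(F3)** Over the noisy channel, $I(U^n;Y)\le nC$, where $C=\frac12\log_2(1+P_T/\sigma_N^2)$.

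## III. Main Results

### A. Noiseless Equilibrium

Define

$$A=\frac{\|X+2\theta\|}{\sigma_X}=\sqrt{1+4(r+\rho)} .$$

Since $A^2-(1+2\rho)^2=4(r-\rho^2)>0$, we have $A>|1+2\rho|\ge0$.

**Theorem 1** ([1, Theorem 4]). *Problem 1 has the essentially unique solution $g^*(X,\theta)=X+\alpha\theta$, $h^*(Y)=\kappa Y$, where*

$$\alpha=\frac{2}{A+1},\qquad \kappa=\frac{A+1}{2A}. \tag{2}$$

*The corresponding costs are*

$$D_E^*=\sigma_X^2\,\frac{(A-1)^2}{4},\qquad D_D^*=\sigma_X^2\,\frac{A-1-2\rho}{2A}. \tag{3}$$

*Proof.* Take any encoder, let $\hat X=\mathbb E\{X|Y\}$, and put

$$V=2\hat X-X,\qquad V^*=\frac{X+2\theta}{A},\qquad Z=\frac{X+V^*}{2}=\kappa(X+\alpha\theta).$$

By (1), $X$ and $V$ are the sum and the difference of the orthogonal variables $\hat X$ and $X-\hat X$, so $\|V\|=\sigma_X$. Also $\|V^*\|=\sigma_X$, by the definition of $A$. Hence

$$4D_E=\|AV^*-V\|^2=(A-1)^2\sigma_X^2+A\|V-V^*\|^2,$$

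because the last two expressions both expand to $(A^2+1)\sigma_X^2-2A\langle V,V^*\rangle$. As $V-V^*=2(\hat X-Z)$, this reads

$$\boxed{\,D_E=D_E^*+A\,\|\hat X-Z\|^2.\,} \tag{4}$$

Thus every encoder costs at least $D_E^*$, with equality if and only if $\hat X=Z$.

The encoder $g^*$ achieves equality. Indeed, $4\langle Z,X-Z\rangle=\|X\|^2-\|V^*\|^2=0$, so the centered, jointly Gaussian variables $Z$ and $X-Z$ are independent. For $Y=X+\alpha\theta=Z/\kappa$, this gives $\mathbb E\{X|Y\}=Z=\kappa Y$.

Consequently $(g^*,h^*)$ is a solution, and every solution has $\hat X=Z$. The receiver's cost is $\|X-Z\|^2=\frac14\|X-V^*\|^2=\frac12\sigma_X^2\big(1-\frac{1+2\rho}{A}\big)=D_D^*$. $\square$

**Remark 1.** *The equation $\|V\|=\sigma_X$ says that $\hat X$ lies on the sphere with center $X/2$ and radius $\sigma_X/2$. The target $X+\theta$ is at distance $A\sigma_X/2$ from the center. Its radial projection onto the sphere is $Z$, and its distance from the sphere is $|A-1|\sigma_X/2$. Gaussianity is used only to show that the transmitter can induce $Z$. Identity (4) holds for every distribution with the given second moments.*

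**Remark 2.** *The constants are printed in [1] as*

$$\alpha=\frac{A-1}{2(r+\rho)},\qquad \kappa=\frac{1+\alpha\rho}{1+\alpha^2r+2\alpha\rho},$$

$$\frac{D_E^*}{\sigma_X^2}=1+\frac{(A-3)(r+\rho)}{A-1},\qquad \frac{D_D^*}{\sigma_X^2}=\frac{(r-\rho^2)(A-1)}{A(2r+A\rho+\rho)} .$$

*These agree with (2) and (3). For $\alpha$ and $D_E^*$, substitute $4(r+\rho)=(A-1)(A+1)$. The printed $\kappa$ is $\langle X,Y\rangle/\|Y\|^2$ with $Y=X+\alpha\theta$, which equals ours because $X-\kappa Y$ is orthogonal to $Y$. For $D_D^*$, substitute*

$$4(r-\rho^2)=(A-1-2\rho)(A+1+2\rho),\qquad 2(2r+A\rho+\rho)=(A-1)(A+1+2\rho).$$

*When $r+\rho=0$, the printed expressions contain $0/0$. Theorem 1 still applies and gives $\alpha=\kappa=1$ and $D_E^*=0$.*

**Remark 3.** *In [1, footnote 4], essential uniqueness is explained through invertible relabelings of messages. Given any solution $(g,h)$, put $F=h/\kappa$. Theorem 1 gives*

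$$F(g(X,\theta))=g^*(X,\theta),\qquad h=h^*\circ F .$$

*So the relabeling $F$ turns $(g,h)$ into the linear pair. It merges only messages that induce the same estimate, and it is one-to-one whenever there are no such duplicates.*

*No correct uniqueness statement can exclude this merging. To see this, let $B=1$ if $|X-Z|>1$ and $B=-1$ otherwise, and send $Y=Be^{Z}$. Since $X-Z$ is symmetric and independent of $Z$, we have $\mathbb E\{X|Y\}=Z$, so this encoder is optimal. But $B$ is independent of $Z$, and is nonconstant because $D_D^*>0$. Hence $Y$ is not a function of $X+\alpha\theta$. Here the messages $y$ and $-y$ are duplicates.*

### B. Compression

Identity (4) makes the transmitter's cost an ordinary mean squared error for the source $Z$, up to constants. This accounts for the "effective source" observed in [1, Remarks 4 and 6]. Write $\sigma_Z^2=\|Z\|^2=\sigma_X^2-D_D^*>0$.

**Corollary 1.** *At rate $R$, the infimum of $D_E$ over all block lengths and encoders is*

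$$D_E^*+A\sigma_Z^2\,2^{-2R}.$$

*It is approached by ordinary rate-distortion codes for $X+\alpha\theta$. Along every sequence of encoders that approaches it, $D_D\to D_D^*+\sigma_Z^2\,2^{-2R}$.*

*Proof.* The only property of $\hat X$ used to derive (4) was (1), so (4) holds for each letter of the block. Let $\hat Z^n=\mathbb E\{Z^n|Y\}$. Averaging (4), and using that $Z^n-\hat Z^n$ is orthogonal to square-integrable functions of $Y$, we obtain

$$D_E=D_E^*+A\|Z^n-\hat Z^n\|^2+A\|\hat X^n-\hat Z^n\|^2 . \tag{5}$$

Since $I(Z^n;Y)\le H(Y)\le nR$, the lower bound follows from (F1). If $Y$ is a function of $Z^n$, then $X^n-Z^n$ is independent of $Y$, so $\hat X^n=\hat Z^n$. The codes in (F2) therefore approach the bound.

Along any sequence that approaches the bound, the two squared norms in (5) must tend to $\sigma_Z^2\,2^{-2R}$ and $0$, respectively. Hence $D_D=\sigma_X^2-\|\hat X^n\|^2$ has the same limit as $\sigma_X^2-\|\hat Z^n\|^2=D_D^*+\|Z^n-\hat Z^n\|^2$. $\square$

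**Remark 4.** *These values agree with equations (31)–(33) in the proof of [1, Theorem 6], evaluated at $\beta=\alpha$. They differ from the closed forms printed there as (28)–(29), which do not recover the noiseless costs as $R\to\infty$. For $\rho=0$ and $r=2$, both printed forms tend to $0$, whereas $D_E^*=\sigma_X^2$ and $D_D^*=\sigma_X^2/3$.*

### C. Noisy Channel

With (5) available, Goblick's argument for uncoded transmission [16] applies directly.

**Corollary 2** ([1, Theorem 7]). *For every power $P_T$ and every block length, $D_E$ is minimized by the single-letter encoder*

$$U_t=\sqrt{\frac{P_T}{\sigma_X^2(1+2\alpha\rho+\alpha^2r)}}\;(X_t+\alpha\theta_t).$$

*Proof.* Identity (5) holds for any observation $Y$. The data processing inequality and (F3) give $I(Z^n;Y)\le nC$, so (F1) yields $D_E\ge D_E^*+A\sigma_Z^2\,2^{-2C}$.

The stated encoder is $U_t=\sqrt{P_T}\,Z_t/\sigma_Z$. It makes $Y$ independent of $X^n-Z^n$, so the last term of (5) vanishes. Its error in estimating $Z^n$ is $\sigma_Z^2\sigma_N^2/(P_T+\sigma_N^2)=\sigma_Z^2\,2^{-2C}$, so the bound is attained. $\square$

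## IV. Discussion

Identity (4) accounts for the three Q-G equilibria without side information in [1]:

- Without noise, the transmitter induces the nearest point $Z$ of the sphere. The solution is linear because $Z$ lies on the line through $X/2$ and $X+\theta$, and essentially unique because the nearest point is unique.
- Under a rate or power constraint, the transmitter conveys the same variable $Z$ as accurately as it can. This is why $\alpha$ depends on neither the rate nor the channel.

The identity also makes uniqueness quantitative: an encoder whose cost exceeds $D_E^*$ by $\varepsilon$ induces an estimate with $\|\hat X-Z\|^2=\varepsilon/A$. The extensions to side information and decentralized control in [1, Sections IV and V] are not treated here.
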